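\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\title{Gradings and Galois coverings of weakly shod algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}
\maketitle

\begin{abstract}
Le Meur proved that a weakly shod algebra, if not quasi-tilted of
canonical type, has connected Galois coverings with exactly the same
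groups as its connecting component. We give a short direct proof. The
algebra is the centraliser of the irreducible morphisms of the
component, and this allows gradings to be carried in both directions.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $A$ is a basic,
connected, finite dimensional $k$-algebra. One calls $A$ \emph{weakly
shod} (\cite{CL}) when the paths of non-zero non-isomorphisms between
indecomposable modules leading from an injective to a projective have
bounded length. Unless it is quasi-tilted of canonical type (that is,
quasi-tilted but not tilted), such an algebra has a \emph{connecting
component} in its Auslander-Reiten quiver. For a tilted algebra this
means a component with a complete slice. Otherwise it is the only
component in which both projectives and injectives occur.

Since the work of Riedtmann and of Bongartz and Gabriel
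(\cite{Rie,BG}), coverings of an algebra have been studied through
those of its Auslander-Reiten quiver. Le Meur showed that, for weakly
shod algebras, the connecting component suffices
(\cite[Thm.~1]{LM1}). Our aim is a simpler proof of his theorem.

\begin{Thm}\label{thm}
Suppose that $A$ is weakly shod and not quasi-tilted of canonical
type, and let $\Gamma$ be any of its connecting components. For every
group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] There is a Galois covering $\cC\to A$ with group $G$, where
  $\cC$ is a connected locally bounded $k$-category.
\item[(b)] There is a Galois covering of translation quivers
  $\Gamma'\to\Gamma$ with group $G$.
\end{enumerate}
In particular, (a) holds for $G=\pi_1(\Gamma)$.
\end{Thm}

In \cite{LM1} each implication is proved by induction along one-point
extensions. This requires a comparison of the Auslander-Reiten quivers
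at each stage and, for one implication, a gluing of coverings. The
inductions start from the tilted case. That case is imported from
\cite{LM2}, where it rests on a covering theory for derived categories
and on a connectedness theorem of Happel and Unger for tilting
objects. Assem, Bustamante and Le Meur (\cite{ABL}) obtain
(b)$\Rightarrow$(a) for all laura algebras with a standard connecting
component. They prove that weakly shod algebras are of this kind by an
induction along the same extensions.

The proof below uses neither one-point extensions nor standardness,
and it has no separate tilted case. We describe a covering of $A$ by a
grading, and a covering of $\Gamma$ by a \emph{weight}, which assigns
an element of $G$ to each arrow. We fix a finite subquiver $\Sigma$
that cuts across $\Gamma$ to the left of its projectives and
injectives. There are then three steps:
\begin{enumerate}
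\item If $A$ is graded, then the modules in $\Sigma$ can be graded.
  Kernels and cokernels grade the rest of $\Gamma$, and the degrees of
  the irreducible morphisms form a weight.
\item If a weight is given, then the same procedure grades the vector
  spaces underlying the modules in $\Gamma$. This grades $A$, because
  $A$ is the centraliser of the irreducible morphisms.
\item In both cases, a comparison of supports shows that one covering
  is connected exactly when the other is.
\end{enumerate}

Several ingredients are borrowed. The translation of coverings into
gradings is that of \cite{Gr,CM}. The choice of irreducible morphisms
by successive kernels and cokernels comes from \cite{Rie,BG}. The
quiver $\Sigma$ is a left section in the sense of \cite{As}; left
sections are applied to coverings in \cite{ABL}, and
Lemma~\ref{tilting} is a variant of the Liu-Skowro\'nski criterion
(\cite{Liu,S1,As}). Lifting modules to a covering along a chain of
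mutations is an idea of \cite{LM2}, also used in \cite{PPW}. We mutate
exceptional sequences instead of tilting objects, which makes the
lifting immediate. Lemma~\ref{mutation}, needed for this, is due to
Crawley-Boevey and Ringel (\cite{CB,R2}). We prove both lemmas, so
that the whole argument can be read here.

Section~1 sets up gradings and weights. Section~2 contains the lemmas
on exceptional sequences and on $\Gamma$. Sections~3, 4 and~5 carry
out the three steps.

\section{Definitions and notations}

\subparagraph{The connecting component}$\ $

Fix a complete set $e_1,\ldots,e_n$ of primitive orthogonal
idempotents, and view $A$ as a category with $A(e_i,e_j)=e_jAe_i$.
Modules are finite dimensional, and are right modules unless otherwise
stated. We write $D$ for the $k$-dual and $\tau$ for the
Auslander-Reiten translation of $A$. An algebra is \emph{triangular}
if its quiver has no oriented cycle. Our reference for
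Auslander-Reiten theory and tilting theory is \cite{ASS}.

From now on $A$ and $\Gamma$ are as in Theorem~\ref{thm}. The
hypothesis is used only through the following basic properties (see
\cite{Liu,S1} if $A$ is tilted and \cite[1.6, 5.4]{CL} if not).
\begin{quote}
The component $\Gamma$ has no oriented cycle. It is \emph{faithful}:
no non-zero element of $A$ annihilates all its modules. It is
\emph{generalised standard}: for $X,Y\in\Gamma$ one has
$\rad^m(X,Y)=0$ for large $m$.
\end{quote}
A generalised standard component has finitely many non-periodic
$\tau$-orbits (\cite[Thm.~2.3]{S2}). A periodic orbit would give an
oriented cycle. So $\Gamma$ has finitely many orbits, and none is
periodic. Paths, successors and predecessors are always taken in the
quiver $\Gamma$, and paths may be trivial.

Consider a family of irreducible morphisms $f_\alpha\colon X\to Y$,
one for each arrow $\alpha\colon X\to Y$ of $\Gamma$. Call it
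\emph{admissible} if, for all $X$ and $Y$, its members from $X$ to $Y$
induce a basis of $\rad(X,Y)/\rad^2(X,Y)$. The members ending (or
starting) at a given vertex satisfy this condition exactly when they
are the components of a right (or left) minimal almost split morphism
(\cite[IV.4.2]{ASS}). Factor a morphism $X\to Y$ repeatedly through
these almost split morphisms, and use $\rad^m(X,Y)=0$. This shows
that, for any admissible family,
\begin{equation}\label{span}
\Hom_A(X,Y)\text{ is spanned by the composites of the $f_\alpha$ along
the paths from $X$ to $Y$.}
\end{equation}
In particular $\End_A(X)=k$ for $X\in\Gamma$.

\subparagraph{Gradings and coverings of the algebra (\cite{Gr,CM})}$\ $

Fix a group $G$, with neutral element $1$. A \emph{grading} of $A$ is
a vector space decomposition $A=\bigoplus_{g\in G}A_g$ with
$A_gA_h\subseteq A_{gh}$ and $e_i\in A_1$ for all $i$. The same
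definition applies to any basic algebra. A \emph{graded module} is a
module $X=\bigoplus_gX_g$ with $X_gA_h\subseteq X_{gh}$.

A linear map $f\colon X\to Y$ between graded spaces is
\emph{homogeneous of degree $d$} if $f(X_g)\subseteq Y_{dg}$ for all
$g$. Put $X\langle d\rangle_g=X_{d^{-1}g}$. Then $f$ has degree $d$
exactly when it preserves degrees as a map $X\langle d\rangle\to Y$,
or equivalently as a map $X\to Y\langle d^{-1}\rangle$. Any linear map
$f\colon X\to Y$ is the sum of its homogeneous components $f_d$,
defined by $f_d(x)=f(x)_{dg}$ for $x\in X_g$. If $f$ is $A$-linear and
$X,Y$ are graded modules, then each $f_d$ is $A$-linear.

A grading defines a category $\cC$ with objects $(i,g)$, for
$1\leqslant i\leqslant n$ and $g\in G$, and with
\[
\cC\bigl((i,g),(j,h)\bigr)=e_jA_{h^{-1}g}e_i .
\]
The group acts freely on $\cC$ by left multiplication, and the
projection $\cC\to A$ is a Galois covering with group $G$. The
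category $\cC$ is locally bounded, because $A$ is finite dimensional
and $e_iAe_i=k$ (see \ref{tilting}). Every Galois covering
$F\colon\cC'\to A$ with group $G$ arises in this way. Indeed, choose
$x_i\in F^{-1}(e_i)$ and set
$A_g=\bigoplus_{i,j}F(\cC'(gx_i,x_j))$. This is a grading, and
$gx_i\mapsto(i,g)$ identifies $\cC'$ with $\cC$.

\subparagraph{Weights and coverings of the component}$\ $

As in \cite{LM1}, a \emph{Galois covering of translation quivers}
$\Gamma'\to\Gamma$ with group $G$ is a covering of quivers which
commutes with $\tau$ and preserves and reflects projective and
injective vertices. It is required that $\Gamma'$ be connected, that
$G$ act on $\Gamma'$ freely on vertices, and that the covering induce
an isomorphism $\Gamma'/G\simeq\Gamma$. The universal cover is an
example, with group $\pi_1(\Gamma)$ (\cite[\S1]{BG}).

A \emph{polarisation} $\sigma$ consists of bijections from the arrows
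$Y\to Z$ to the arrows $\tau Z\to Y$, for all $Y$ and all
non-projective $Z$. A \emph{weight} is a map $w$ from the arrows of
$\Gamma$ to $G$ such that $w(\sigma\alpha)=w(\alpha)^{-1}$ identically
for some polarisation $\sigma$. It defines a translation quiver
$\Gamma_w$ with vertices $(X,h)$, for $X\in\Gamma$ and $h\in G$. The
arrows and the translation are
\[
(X,h)\to(Y,w(\alpha)h)\quad\text{for }\alpha\colon X\to Y,
\qquad\qquad \tau(Z,h)=(\tau Z,h).
\]
Let $g\in G$ act by $(X,h)\mapsto(X,hg^{-1})$. If $\Gamma_w$ is
connected, then the projection $\Gamma_w\to\Gamma$ is a Galois
covering with group $G$.

Every Galois covering $\Gamma'\to\Gamma$ with group $G$ arises in this
way. Indeed, since no orbit is periodic, we can choose lifts $X'$ of
the vertices $X$ with $(\tau X)'=\tau(X')$. Write $(X,h)$ for
$h^{-1}X'$. Define $w(\alpha)$ by letting $(Y,w(\alpha))$ be the
target of the lift of $\alpha\colon X\to Y$ which starts at $(X,1)$.
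There are as many arrows $(Y,h)\to(Z,1)$ as arrows
$(\tau Z,1)\to(Y,h)$. Hence $w$ is a weight, and $\Gamma'=\Gamma_w$.

\begin{dfn}\label{compatible}
A grading of $A$ and a weight $w$ are \emph{compatible} if the modules
in $\Gamma$ can be made into graded $A$-modules in such a way that,
for some admissible family, each $f_\alpha$ is homogeneous of degree
$w(\alpha)$.
\end{dfn}

\section{Preliminaries}

\subparagraph{Exceptional sequences and gradings}$\ $

Let $H$ be a finite dimensional hereditary algebra and
$\cD=\cD^b(\md H)$. Each object of $\cD$ is the direct sum of its
shifted cohomology modules. Write
$\Hom^\bullet(X,Y)=\bigoplus_m\Hom(X,Y[m])$. A sequence
$(X_1,\ldots,X_r)$ in $\cD$ is \emph{exceptional} if
$\Hom^\bullet(X_i,X_i)=k$ and $\Hom^\bullet(X_j,X_i)=0$ for $i<j$. It
is \emph{full} if it generates $\cD$ as a thick subcategory. A
\emph{mutation} replaces two consecutive terms $(X,Y)$ by $(L,X)$ or
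by $(Y,R)$, where
\[
L\to\Hom^\bullet(X,Y)\otimes X\to Y\to L[1],\qquad
X\to D\Hom^\bullet(X,Y)\otimes Y\to R\to X[1]
\]
are the triangles of the evaluation and coevaluation maps. We use
three standard facts.
\begin{enumerate}
\item[(E1)] Mutations preserve full exceptional sequences, and the two
  kinds of mutation are inverse to each other (\cite[\S2]{Bo}).
\item[(E2)] If $X,Y$ are indecomposable $H$-modules with
  $\Ext^1(Y,X)=0$, then any non-zero morphism $X\to Y$ is injective or
  surjective (\cite[4.1]{HR}).
\item[(E3)] Given pairwise $\Hom$-orthogonal modules with endomorphism
  ring $k$, the modules filtered by them are closed under kernels,
  cokernels and extensions (\cite[1.2]{R1}).
\end{enumerate}
The proof of the next lemma follows the reduction of length in
\cite{R2}.

\begin{lem}\label{mutation}
By mutations and shifts of its terms, any full exceptional sequence in
$\cD$ can be turned into one whose terms are the simple $H$-modules.
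\end{lem}
\begin{proof}
Among the sequences of modules so obtainable, take $(X_1,\ldots,X_r)$
of least total dimension. We claim that $\Hom(X_i,X_j)=0$ for $i<j$.

If not, take $0\neq f\colon X_i\to X_j$ with $j-i>0$ least. By (E2)
and duality we may assume that $f$ is injective. As $H$ is hereditary,
$f^*\colon\Ext^1(X_j,-)\to\Ext^1(X_i,-)$ is surjective. Hence
$\Ext^1(X_i,X_l)=0$ for $i<l\leqslant j$. For $i<l<j$ we get
$\Hom^\bullet(X_i,X_l)=0$, so that a mutation merely exchanges $X_i$
and $X_l$, up to shift. We may therefore assume that $X=X_i$ and
$Y=X_j$ are consecutive.

Extend $f=f_1$ to a basis $f_1,\ldots,f_d$ of
$\Hom(X,Y)=\Hom^\bullet(X,Y)$. The evaluation map
$\varepsilon=(f_1,\ldots,f_d)\colon X^d\to Y$ has an indecomposable
cone by (E1), so it is injective or surjective. If it were injective,
mutation would replace $Y$ by the smaller module
$\operatorname{Coker}\varepsilon$. So $\varepsilon$ is surjective with
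kernel $L\neq0$, and $(L,X)$ is exceptional. Since $f_1$ is injective,
some coordinate $p\colon L\to X$ other than the first is non-zero. By
minimality $\dim L\geqslant\dim Y>\dim X$, so $p$ is surjective by
(E2). Restricting $\varepsilon$ to the remaining coordinates thus
gives an exact sequence
\[
\xi\colon\quad 0\to K\to X^{d-1}\to Y\to0,\qquad
K=\operatorname{Ker}p .
\]
Its class spans $\Ext^1(Y,K)$, because $\End(Y)=k$ and
$\Ext^1(Y,X)=0$. Also $f^*\xi=0$, because $f$ lifts to $X^{d-1}$.
Since $f^*$ is surjective, $\Ext^1(X,K)=0$. So $p$ splits, which
contradicts $\Hom(X,L)=0$. This proves the claim.

By (E3), the complexes whose cohomology modules are filtered by the
$X_i$ form a thick subcategory. It equals $\cD$ by fullness. So every
simple module is one of the $X_i$. Each $X_i$ has a simple submodule,
and is therefore simple by orthogonality.
\end{proof}

\begin{lem}\label{gradable}
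Let $\Lambda$ be a graded triangular algebra which is derived
equivalent to a hereditary algebra. Let $T$ be a basic tilting
$\Lambda$-module with $\End_\Lambda(T)$ triangular. Then every
indecomposable summand of $T$ can be made into a graded module.
\end{lem}
\begin{proof}
Call an object of $\cD^b(\md\Lambda)$ \emph{gradable} if it is
isomorphic to a bounded complex of graded modules, projective over
$\Lambda$, whose differentials preserve degrees. Shifts of gradable
objects are gradable. Let $X,Y$ be two such complexes. The homogeneous
components of a chain map are chain maps. So $\Hom^\bullet(X,Y)$ has a
basis of homogeneous chain maps $X\to Y[m_s]$, of degrees $d_s$ say.
In this basis the evaluation and the coevaluation are
degree-preserving chain maps
\[
\bigoplus_sX\langle d_s\rangle[-m_s]\to Y,\qquad
X\to\bigoplus_sY\langle d_s^{-1}\rangle[m_s],
\]
and their cones are gradable. Thus mutations preserve gradability.

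Suitably ordered, the indecomposable summands of $\Lambda$ form a full
exceptional sequence, and so do those of $T$. The former are gradable.
Identify $\cD^b(\md\Lambda)$ with $\cD^b(\md H)$, where $H$ is
hereditary. By \ref{mutation} for the first sequence, the simple
$H$-modules are gradable. By \ref{mutation} for the second, read
backwards, so are the summands of $T$. It remains to take cohomology
in degree $0$.
\end{proof}

\subparagraph{Cutting the connecting component}$\ $

Choose a finite set $S$ of vertices of $\Gamma$ which meets every
orbit and contains all the projectives and injectives of $\Gamma$. Let
$\cR$ be the set of successors of vertices in $S$, let
\[
\Sigma=\{X\in\Gamma\setminus\cR\mid\tau^{-1}X\in\cR\},
\]
and let $\cL$ consist of the remaining vertices. The sets $\Sigma$ and
$\cL$ may be empty. Since $\cR$ is closed under successors, $\Sigma$
meets each orbit at most once, hence is finite, and
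$\tau\Sigma\subseteq\cL$.

\begin{lem}\label{cut}
\begin{enumerate}
\item[(a)] There is no arrow from $\cL$ to $\cR$, and $\Sigma\cup\cR$
  is closed under successors.
\item[(b)] There is no infinite path $\cdots\to Z_2\to Z_1$ in $\cR$
  and no infinite path $X_1\to X_2\to\cdots$ in $\cL$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $X\to Y$ be an arrow with $X\notin\cR$. If $Y\in\cR$, the
arrow $Y\to\tau^{-1}X$ shows that $X\in\Sigma$. If $X\in\Sigma$ and
$Y\notin\cR$, the arrow $\tau^{-1}X\to\tau^{-1}Y$ shows that
$Y\in\Sigma$.

(b) As $\Gamma$ has no oriented cycle, a path which leaves $Y$ can
return to the orbit of $Y$ only at some $\tau^{-t}Y$ with $t>0$. An
infinite path meets some orbit infinitely often. So it suffices to
show that, for any vertex $X$, only finitely many $t>0$ satisfy
$\tau^{-t}X\in\cL$ or $\tau^tX\in\cR$. For $\cL$ this holds because
$S$ meets the orbit of $X$.

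For $Z\in\cR$, take a shortest path $Y_0\to\cdots\to Y_l$ from $S$ to
$\{\tau^mZ\mid m\geqslant0\}$. Suppose that $Y_i=\tau^tY_j$ with $i<j$
and $t>0$. Apply $\tau$ repeatedly to the tail
$Y_j\to\cdots\to Y_l$. Either this can be done $t$ times, and the new
tail starts at $Y_i$, or some translate of the tail contains a
projective, which lies in $S$. Both cases yield a shorter path. So the
path meets each orbit at most once, and $l$ is less than the number of
orbits. Since $\Gamma$ is locally finite, $Y_l$ lies in a finite set
$S'$ independent of $Z$. Thus
$\cR\subseteq\bigcup_{m\geqslant0}\tau^{-m}S'$, which gives the
assertion for $\cR$.
\end{proof}

By (b) we may argue by \emph{induction on $\cR$}, treating a vertex
after its proper predecessors in $\cR$. We may also argue by
\emph{induction on $\cL$}, treating a vertex after its proper
successors in $\cL$.

Let $e$ be the sum of those $e_i$ with $e_iA\in\Gamma$. Set
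\[
P=(1-e)A,\qquad E=\bigoplus_{X\in\Sigma}X,\qquad H=\End_A(E).
\]
Let $u\colon P\to E^0$ be a left $\add E$-approximation, that is,
$E^0\in\add E$ and every morphism $P\to E$ factors through $u$.

\begin{lem}\label{tilting}
\begin{enumerate}
\item[(a)] Every $X\in\cL$ embeds in a module of $\add E$. Every
  morphism $P\to Z$ with $Z\in\Sigma\cup\cR$ factors through $u$.
\item[(b)] There is an exact sequence
  $0\to P\xrightarrow{u}E^0\to E^1\to0$ with $E^1\in\add E$.
\item[(c)] For any admissible family, the composites along the paths
  in $\Sigma$ form a basis of $H$. So $H$ is hereditary and
  triangular.
\item[(d)] The right ideal $eA$ is two-sided, and $E$ is a tilting
  module over $B=A/eA$. The algebra $B$ is triangular, and $e_iAe_i=k$
  for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{span} and \ref{cut}, there is no non-zero morphism from
$\cR$ to $\Sigma$ or from $\Sigma$ to $\cL$. In particular
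\[
Ee=0,\qquad \Hom_A(\tau^{-1}E,E)=0,\qquad \Hom_A(E,\tau E)=0 .
\]
The last equality gives $\Ext^1_A(E,E)=0$.

(a) A module $X\in\cL$ is not injective, so it embeds in a direct sum
of its immediate successors. These lie in $\cL\cup\Sigma$, and we
conclude by induction on $\cL$. A morphism $P\to Z$ with $Z\in\cR$ is
not a retraction, so it factors through a direct sum of immediate
predecessors of $Z$. These lie in $\Sigma\cup\cR$, and we conclude by
induction on $\cR$.

(b) By (a), every morphism from $P$ to a module in $\Gamma$ vanishes
on $\operatorname{Ker}u$. Since $\Gamma$ is faithful, $u$ is
injective. Let $E^1$ be its cokernel. As $u$ is an approximation and
$\Ext^1_A(E,E)=0$, we have $\Ext^1_A(E^1,E)=0$. By the
Auslander-Reiten formula, every morphism $\tau^{-1}E\to E^1$ factors
through a projective. It then lifts to $E^0$, and so it is zero.

Suppose that $E^1$ has an indecomposable summand $N\notin\Sigma$. Some
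$X\in\Sigma$ has $\Hom_A(X,N)\neq0$. Choose $X$ so that no proper
successor of $X$ in $\Sigma$ has this property. Factoring through the
left almost split morphism at $X$ gives an arrow $X\to Y$ with
$\Hom_A(Y,N)\neq0$, and then $Y\in\cR$. The module $Y$ is not
projective, since $Ne=0$. The arrow $\tau Y\to X$ shows that
$\tau Y\notin\cR$, so $\tau Y\in\Sigma$. This contradicts
$\Hom_A(\tau^{-1}E,E^1)=0$.

(c) Apply $\Hom_A(E,-)$ to the almost split sequence ending at
$Z\in\Sigma$. The terms in $\cL$ contribute nothing, so the $f_\alpha$
induce an isomorphism
\[
\bigoplus_{\alpha\colon Y\to Z,\ Y\in\Sigma}\Hom_A(E,Y)
\xrightarrow{\ \sim\ }\rad(E,Z).
\]
The assertion follows by induction along the finite acyclic quiver
$\Sigma$.

(d) From $Ee=0$ and (b) we get $(1-e)Ae=Pe=0$. So $eA$ is an ideal,
$B\simeq P$ as a module, and $E$ is a faithful $B$-module. The
translate $\tau_BE$ embeds in $\tau E$ (\cite[VIII.5.2]{ASS}), so
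$\Hom_B(E,\tau_BE)=0$. A faithful module with this property has
projective dimension at most $1$ (\cite[VIII.5.1]{ASS}). Together with
(b), this shows that $E$ is tilting over $B$. Hence $E$ is also a
tilting left $H$-module, with $\End_H(E)^{op}=B$
(\cite[VI.3.3]{ASS}). So $B$ is a product of tilted algebras, and is
triangular (\cite[VIII.3.4]{ASS}). Finally, $e_iAe_i$ is either
$e_iBe_i$ or the endomorphism ring of a module in $\Gamma$.
\end{proof}

The tilting module $E$ makes $B$ and $H$ derived equivalent
(\cite[III.2.10]{Ha}). So \ref{gradable} applies to $E$ over $B$. With
$H^{op}$ and $G^{op}$ in place of $\Lambda$ and $G$, it also applies
to the left $H$-module $E$, whose indecomposable summands are the
non-zero $Ee_i$.

\subparagraph{Recovering the algebra from the component}$\ $

\begin{lem}\label{centraliser}
Let $(f_\alpha)$ be admissible. Let $\varphi=(\varphi_X)_{X\in\Gamma}$
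be a family of $k$-linear maps $\varphi_X\colon X\to X$ which commutes
with all the $f_\alpha$. Then $\varphi$ is right multiplication by a
unique $a\in A$.
\end{lem}
\begin{proof}
Extend $\varphi$ diagonally to finite direct sums of modules in
$\Gamma$. By \eqref{span}, it commutes with all morphisms between such
sums. Put $v=u\oplus\mathrm{id}\colon A=P\oplus eA\to E^0\oplus eA$.
By \ref{tilting}(b), $v(A)$ is the kernel of a morphism
$E^0\oplus eA\to E^1$, so it is stable under $\varphi$. Thus
$\varphi(v(1))=v(1)a$ for some $a\in A$.

Let $X\in\Sigma\cup\cR$ and $x\in X$. By \ref{tilting}(a), the
morphism $A\to X$ sending $1$ to $x$ factors through $v$. Writing
$x=f(v(1))$, we get $\varphi(x)=f(v(1)a)=xa$. The same formula holds
on $\cL$, whose modules embed in modules of $\add E$. Uniqueness
follows from faithfulness.
\end{proof}

\section{The weight associated to a grading of the algebra}

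Given a polarisation $\sigma$, a weight $w$ for $\sigma$ and a family
$(f_\alpha)$, consider for each non-projective $Z\in\Gamma$ the
sequence
\begin{equation}\label{mesh}
0\to\tau Z\xrightarrow{\ (f_{\sigma\alpha})\ }
\bigoplus_{\alpha\colon Y\to Z}Y\langle w(\alpha)\rangle
\xrightarrow{\ (f_\alpha)\ }Z\to0 .
\end{equation}
When its terms are graded, its two maps preserve degrees exactly when
each $f_\alpha$ has degree $w(\alpha)$ and each $f_{\sigma\alpha}$ has
degree $w(\alpha)^{-1}$.

\begin{prop}\label{toweight}
Let a grading of $A$ and a polarisation $\sigma$ be given. Then the
grading is compatible with some weight for $\sigma$. The admissible
family can be chosen so that all the sequences \eqref{mesh} are exact.
\end{prop}
\begin{proof}
Suppose that the two ends of an arrow $X\to Y$ have been graded. Then
$\rad(X,Y)=\Hom_A(X,Y)$ is spanned by homogeneous morphisms. So we can
choose homogeneous $f_\alpha$, for the arrows $\alpha\colon X\to Y$,
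which induce a basis modulo $\rad^2$, and let $w(\alpha)$ be their
degrees. Call this a \emph{free choice}.

The quotient $B=A/eA$ is graded. By \ref{gradable} we can grade the
modules in $\Sigma$ over $B$, hence over $A$. Make a free choice for
the arrows inside $\Sigma$.

By induction on $\cR$, we grade $Z\in\cR$ and treat the arrows
$\alpha$ ending at $Z$. If $Z=e_iA$, give it the grading induced by
$A$ and make a free choice. Otherwise $\tau Z\in\Sigma\cup\cR$, and
each $\sigma\alpha$ lies inside $\Sigma$ or ends at a proper
predecessor of $Z$ in $\cR$. So these arrows have been treated. Set
$w(\alpha)=w(\sigma\alpha)^{-1}$. The first map of \eqref{mesh} is
then left minimal almost split and preserves degrees. Its cokernel is
graded and isomorphic to $Z$. This defines the grading of $Z$ and the
$f_\alpha$.

By induction on $\cL$, we grade $X\in\cL$ and treat the arrows
starting at $X$. Put $Z=\tau^{-1}X\in\cL\cup\Sigma$. Each arrow
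$\alpha$ ending at $Z$ lies inside $\Sigma$ or starts at a proper
successor of $X$ in $\cL$, so it has been treated. Set
$w(\sigma\alpha)=w(\alpha)^{-1}$. The second map of \eqref{mesh} is
right minimal almost split and preserves degrees. Its kernel defines
the grading of $X$ and the $f_{\sigma\alpha}$.

By \ref{cut}(a), each arrow has been treated exactly once. Each
non-projective $Z$ satisfies either $Z\in\cR$ or $\tau Z\in\cL$. So
$w$ is a weight and every sequence \eqref{mesh} is almost split. Each
$f_\alpha$ comes from a free choice or from one of these sequences, so
the family is admissible.
\end{proof}

\section{The grading of the algebra associated to a weight}

\begin{prop}\label{tograding}
Every weight is compatible with some grading of $A$.
\end{prop}
\begin{proof}
Let $w$ be a weight for the polarisation $\sigma$. By \ref{toweight},
applied to the trivial group, there is an admissible family
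$(f_\alpha)$ for which the sequences \eqref{mesh} are exact. We first
fix $i$ and grade the vector spaces $Xe_i$, for $X\in\Gamma$, so that
each $f_\alpha\colon Xe_i\to Ye_i$ has degree $w(\alpha)$.

By \ref{tilting}(c), we can grade $H$ by giving
$f_{\alpha_m}\cdots f_{\alpha_1}$ the degree
$w(\alpha_m)\cdots w(\alpha_1)$. By \ref{gradable}, the left
$H$-module $Ee_i=\bigoplus_{X\in\Sigma}Xe_i$ can be graded. The
trivial paths have degree $1$, so each $Xe_i$ is a graded subspace.
This deals with $\Sigma$.

We go on in the same order as in \ref{toweight}, multiplying
\eqref{mesh} by $e_i$. If $Z\in\cR$ is not projective, then $Ze_i$ is
the cokernel of a degree-preserving map and inherits a grading. If
$Z\in\cR$ is projective, then
$(f_\alpha)\colon\bigoplus_\alpha(Ye_i)\langle w(\alpha)\rangle\to Ze_i$
is injective. We carry the grading over to its image and put a
complement in degree $1$. If $X\in\cL$, then $Xe_i$ is the kernel of a
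degree-preserving map and inherits a grading.

Now each $X=\bigoplus_iXe_i$ is a graded vector space, and each
$f_\alpha$ has degree $w(\alpha)$. Define
\[
A_g=\{a\in A\mid X_ha\subseteq X_{hg}\text{ for all }X\in\Gamma
\text{ and }h\in G\}.
\]
Clearly $A_gA_h\subseteq A_{gh}$ and $e_i\in A_1$. It remains to prove
that $A=\bigoplus_gA_g$. For $a\in A$ and $g\in G$, define linear maps
$\varphi_X$ by $\varphi_X(x)=(xa)_{hg}$ for $x\in X_h$. For
$\alpha\colon X\to Y$ we have
\[
f_\alpha(\varphi_X(x))=\bigl(f_\alpha(x)a\bigr)_{w(\alpha)hg}
=\varphi_Y(f_\alpha(x)).
\]
By \ref{centraliser}, $\varphi$ is multiplication by some $a_g\in A$,
and $a_g\in A_g$ by construction. Some finite direct sum of modules in
$\Gamma$ is faithful. The action on this graded space shows that
almost all $a_g$ vanish, that $a=\sum_ga_g$, and that the sum of the
$A_g$ is direct.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

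Only connectedness is left to examine.

\begin{lem}\label{connected}
Let a grading of $A$, with associated category $\cC$, be compatible
with a weight $w$. Then $\cC$ is connected if and only if $\Gamma_w$
is connected.
\end{lem}
\begin{proof}
Fix gradings and a family $(f_\alpha)$ as in \ref{compatible}. Say
that a vertex $(X,h)$ of $\Gamma_w$ and an object $(i,g)$ of $\cC$ are
\emph{incident} if $X_{hg}e_i\neq0$. An arrow $\alpha\colon X\to Y$
and a morphism $a\in\cC((i,g),(j,g'))$ induce maps
\begin{equation}\label{actions}
f_\alpha\colon X_{hg}e_i\to Y_{w(\alpha)hg}e_i,\qquad\qquad
a\colon X_{hg'}e_j\to X_{hg}e_i .
\end{equation}

Fix $(X,h)$. Group the terms of $X=\bigoplus_{(i,g)}X_{hg}e_i$
according to the components of $\cC$. By \eqref{actions}, this
decomposes $X$ as an $A$-module. Since $X$ is indecomposable, exactly
one component of $\cC$ contains objects incident to $(X,h)$.

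Fix $(i,g)$. For each $X$, group the terms of
$Xe_i=\bigoplus_hX_{hg}e_i$ according to the component of $\Gamma_w$
containing $(X,h)$. Consider the projections onto the terms from one
component, extended by zero on $X(1-e_i)$. By \eqref{actions} they
commute with the $f_\alpha$. By \ref{centraliser} they are given by an
idempotent of $e_iAe_i$, that is, by $0$ or $e_i$. As some $Xe_i$ is
non-zero, exactly one component of $\Gamma_w$ contains vertices
incident to $(i,g)$.

The two ends of an arrow of $\Gamma_w$ are incident to a common
object, by \eqref{actions} and because $f_\alpha\neq0$. The two ends
of a non-zero morphism of $\cC$ are incident to a common vertex, by
\eqref{actions} and because $\Gamma$ is faithful. Hence incidence is a
bijection between the components of $\Gamma_w$ and those of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Section~1, (a) says that $\cC$ is connected for some grading of $A$
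by $G$, and (b) says that $\Gamma_w$ is connected for some weight $w$
with values in $G$. Every grading is compatible with a weight by
\ref{toweight}, and every weight is compatible with a grading by
\ref{tograding}. So (a) and (b) are equivalent by \ref{connected}. The
last assertion follows by taking the universal cover of $\Gamma$ in
(b).
\end{proof}

\end{document}
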